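\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\mk}{\mathfrak{k}}
\newcommand{\ml}{\mathfrak{l}}
\newcommand{\mm}{\mathfrak{m}}
\renewcommand{\mp}{\mathfrak{p}}
\newcommand{\mq}{\mathfrak{q}}
\newcommand{\mt}{\mathfrak{t}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\kk}{\mathbf{k}}

\begin{document}

\title[Invariant metrics in higher rank]{Invariant metrics with nonnegative curvature on Lie groups of higher rank}
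\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every compact Lie group, we find all families of nonnegatively curved left-invariant metrics which are right-invariant under a maximal torus. Besides Cheeger's examples, there are exactly three new kinds, attached to $SO(2n+1)$, $Sp(n)$ and $G_2$. On an open set of left-invariant metrics, the torus symmetry is forced by nonnegative curvature. We also show that the simple groups $G_2$ and $Spin(8)$ carry nonnegatively curved left-invariant metrics which are not limits of metrics from Cheeger's method.
\end{abstract}

\maketitle

\section{Introduction}
A left-invariant metric with nonnegative curvature on a compact Lie group $G$ passes this curvature bound to each of its quotients, so one would like to know all such metrics. The problem was solved for $SO(3)$ and $U(2)$ in~\cite{BFSTW}, studied for $SO(4)$ in~\cite{T,HT}, and listed as open in~\cite{Z}. The published examples on larger groups arise from Cheeger's method of shrinking along subgroups~\cite{C}, together with the enlargement of abelian subalgebras~\cite{GZ}. The question of whether these constructions account for everything goes back to~\cite{BFSTW}, and the rigidity theorems of~\cite{T,HT,S} suggested that they might.

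We show that they do not, even when $G$ is simple. Theorem~\ref{new} preserves nonnegative curvature while shrinking certain subspaces which are not subalgebras. On $G_2$ and $Spin(8)$, the resulting metrics lie outside the closure of everything obtainable by deforming along proper subgroups (Theorem~\ref{notCheeger}).

We then treat the classification problem, for all $G$, among the metrics which are right-invariant under a maximal torus $T$. This is the class used in Eschenburg's study of positively curved biquotients~\cite{E}. Our main result, Theorem~\ref{Th1}, says that orthogonally to $T$, every such metric with nonnegative curvature agrees with an iterated Cheeger deformation of a bi-invariant metric, except that certain subspaces of subalgebras of type $\mathfrak{so}(2n+1)$, $\mathfrak{sp}(n)$ or $\mg_2$ may be enlarged. Conversely, all of these enlargements occur (Theorem~\ref{converse}). For $SU(n)$, $SO(2n)$, $E_6$, $E_7$ and $E_8$ there are none. Finally, Theorem~\ref{Th2} derives the torus symmetry from the curvature hypothesis when the shortest directions span a Cartan subalgebra in a generic way. As a result, our list is complete on an open subset of the space of all left-invariant metrics.

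Two things are left open. We identify the families, but not the exact ranges of their parameters, and we do not classify the metrics which satisfy the hypotheses of neither Theorem~\ref{Th1} nor Theorem~\ref{Th2}.

\section{Curvature variation formulas}
Let $G$ be a compact connected Lie group with a bi-invariant metric $\lb\cdot,\cdot\rb$. We encode a left-invariant metric $h$ by the positive definite map $P:\mg\to\mg$ with
$$h(X,Y)=\lb P^{-1}X,Y\rb,$$
and we say that $P$ is nonnegatively curved if $h$ is. The inverse-linear paths of~\cite{T} are the straight lines in $P$. For a subspace $\mp\subset\mg$, let $\pi_\mp$ denote the orthogonal projection onto $\mp$, and write $X^\mp=\pi_\mp X$.

Fix $X,Y\in\mg$ and put $z=[X,Y]$. For any self-adjoint $P$, positive or not, define
\begin{gather*}
U=PX,\quad V=PY,\quad A_1=[X,V],\quad A_2=[U,Y],\\
A=A_1+A_2,\quad B=[U,V],\quad D=B-PA,
\end{gather*}
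and, for $Z\in\mg$,
\begin{align}
\delta_P&=-\lb A,D\rb-\lb A_1,PA_2\rb-\lb[U,X],P[V,Y]\rb,\label{delta}\\
F_P(Z)&=\delta_P-\tfrac32\lb Z,D\rb+\tfrac34\lb Z,PZ\rb.\notag
\end{align}
When $z=0$, $\delta_P$ is the quantity $\kappa'''(0)/6$ of~\cite{T} for the direction $\Psi=I-P$. The next lemma is a rearrangement of the formula in~\cite{HT}.

\begin{lem}\label{curv}
If $P$ is positive definite, the unnormalized sectional curvature of $PX$ and $PY$ equals $\min_Z F_P(Z)$. In particular, if $P$ is nonnegatively curved, then $\delta_P\geq0$ for all $X,Y$.
\end{lem}
\begin{proof}
By P\"uttmann's formula~\cite{P}, this curvature is
$$\tfrac12\lb A,B\rb-\tfrac34\lb B,P^{-1}B\rb+\tfrac14\lb A_2-A_1,P(A_2-A_1)\rb-\lb[U,X],P[V,Y]\rb.$$
Substituting $B=D+PA$ turns this into $\delta_P-\frac34\lb D,P^{-1}D\rb$, which is the minimum of $F_P$.
\end{proof}

We will use the Jacobi identity in the form
\begin{equation}\label{jac}
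\lb[a,b],[c,d]\rb+\lb[a,c],[d,b]\rb+\lb[a,d],[b,c]\rb=0.
\end{equation}
One instance is
\begin{equation}\label{jac2}
\lb A_1,A_2\rb+\lb[U,X],[V,Y]\rb=\lb z,B\rb.
\end{equation}
The following lemma is an algebraic version of the curvature formula for Cheeger deformations (see~\cite{C,ZM}). It matters for us that no positivity is assumed.

\begin{lem}\label{add}
Let $P$ be self-adjoint.
\begin{enumerate}
\item For $t\in\R$,
$$F_{P+tI}(Z)=F_P(Z+2tz)+\tfrac34\int_0^t|Z+2sz|^2\,ds.$$
\item Let $\mh$ be a subalgebra, and let $Q$ be self-adjoint with image in $\mh$. If $P$ and $Q$ commute with $\ad\mh$, then
$$F_{P+Q}(Z)=F_P(Z)+\tfrac34\int_0^1\lb W_s,QW_s\rb\,ds,\qquad W_s=Z^\mh+A^\mh+2sQ[X^\mh,Y^\mh],$$
where $A$ is formed using $P$. Passing from $P$ to $P+Q$ adds $2Q[X^\mh,Y^\mh]$ to $A^\mh$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), differentiate in the direction $\dot P=I$. Then $\dot A_1=\dot A_2=z$, $\dot B=A$ and $\dot D=-2Pz$. By Equation~\ref{jac2},
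$$\dot\delta=-2\lb z,D\rb+\lb z,PA\rb-\lb z,B\rb=-3\lb z,D\rb.$$
Therefore $\frac{d}{ds}F_{P+(t-s)I}(Z+2sz)=-\frac34|Z+2sz|^2$, and we integrate.

For (2), differentiate in the direction $\dot P=Q$, and put $H=QX$ and $K=QY$. Then $\dot A=[H,Y]+[X,K]$ and $\dot B=P\dot A$. Hence $\dot D=-QA$ and $\dot A^\mh=2Q[X^\mh,Y^\mh]$. The map $P\circ\ad W$ is skew for $W\in\mh$, so $[U,X]^\mh=0$, and by polarization $A_1^\mh=A_2^\mh=\frac12A^\mh$. Thus
\begin{align*}
\dot\delta=\tfrac34\lb A,QA\rb&-\big(\lb[H,Y],D\rb+\lb A_1,[H,V]\rb+\lb[H,U],[V,Y]\rb\big)\\
&-\big(\lb[X,K],D\rb+\lb[U,K],A_2\rb+\lb[U,X],[K,V]\rb\big).
\end{align*}
The first parenthesis equals
$$\lb[H,Y],[U,V]\rb+\lb[H,V],[Y,U]\rb+\lb[H,U],[V,Y]\rb,$$
which is zero by Equation~\ref{jac}. Exchanging $X$ and $Y$ shows that the second is zero too. So $\dot F(Z)=\frac34\lb Z+A,Q(Z+A)\rb$, and we integrate along $P+sQ$.
\end{proof}

The last formula we need is from~\cite{T}.

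\begin{lem}\label{eigen}
If $[X,Y]=0$ and $PX=\lambda X$, then $\delta_P=\lb[X,PY],(P-\lambda I)[X,PY]\rb$.
\end{lem}
\begin{proof}
By Lemma~\ref{add}(1) we may replace $P$ with $P-\lambda I$. Then $U=0$ in Equation~\ref{delta}.
\end{proof}

\section{Known and new metrics}
Fix a maximal torus $T$ with Lie algebra $\mt$ and root system $R\subset\mt^*\cong\mt$. Let $\mm_\alpha=\mm_{-\alpha}$ denote the real root planes. On $\mm_\alpha$, an element $H\in\mt$ acts as $\alpha(H)J$, where $J$ is a rotation by $90^\circ$. We call $P$ (or $h$) \underline{$T$-invariant} if it commutes with $\Ad T$. This means that $P$ preserves $\mt$ and acts on each $\mm_\alpha$ by a scalar, denoted $\lambda_\alpha$. A subset of $R$ is \underline{closed} if it is symmetric and contains every root which is a sum of two of its elements.

\vspace{.1in}
\textbf{\emph{(1) CHEEGER'S METHOD}}. Suppose that $P$ is nonnegatively curved and commutes with $\ad\ml$ for a subalgebra $\ml$. Let $P'$ be a nonnegatively curved left-invariant metric on the corresponding group $L$, extended by zero on $\ml^\perp$. Then $P+P'$ is nonnegatively curved, since multiplication $(G,P)\times(L,P')\to(G,P+P')$ is a Riemannian submersion.

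\begin{definition}
Let $\lambda$ be a positive even function on $R$ such that $\{\alpha\mid\lambda_\alpha\geq s\}$ is closed for each $s$. Let $\mk_s$ be the semisimple subalgebra generated by the $\mm_\alpha$ with $\lambda_\alpha\geq s$. A \underline{chain metric} is a metric of the form
\begin{equation}\label{chain}
P=\int_0^\infty\pi_{\mk_s}\,ds+Q,
\end{equation}
where $Q$ is positive definite on $\mt$ and zero on $\mt^\perp$.
\end{definition}

The integral is a finite sum, and $P=\lambda_\alpha$ on $\mm_\alpha$. A chain metric is obtained from a bi-invariant metric by applying Cheeger's method to the decreasing subalgebras $\mk_s$ and then to $\mt$, so it is nonnegatively curved.

When $\mg$ is simple, we call $P$ \underline{confined} if the image of $P-cI$ lies in a proper subalgebra for some $c\in\R$.

\begin{observation}\label{confined}
Bi-invariant metrics are confined. The class of confined metrics is closed under scaling, adding multiples of $I$, and taking limits. It is also closed under $P\mapsto P+P'$, where $P'$ is any self-adjoint map with image in a proper subalgebra $\ml$ such that $\ad\ml$ commutes with $P$.
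\end{observation}

For limits, note that $c$ is an eigenvalue of $P$, and that the subalgebras of a given dimension form a compact set. For the last assertion, let $\mk$ be generated by the image of $P-cI$. If $\mk=0$, the claim is clear. Otherwise the normalizer of $\mk$ is a proper subalgebra containing $\mk$ and $\ml$.

Thus one never leaves the confined metrics by applying Cheeger's method along proper subgroups, whichever metrics are used on them, or by enlarging abelian subalgebras.

\vspace{.1in}
\textbf{\emph{(2) SHRINKING A SUBSPACE}}. Let $H\subset G$ be a closed connected subgroup, and let $\mg=\mh\oplus\mp\oplus\mq$ be an orthogonal $\Ad H$-invariant decomposition. A prime will denote the component of a vector orthogonal to $\mp$. For $u,v\in\mp$ and $x,y\in\mq$, define
$$\rho(u,v,x,y)=\lb[u,x]',[v,y]'\rb-\lb[v,x]',[u,y]'\rb.$$
This tensor is $\Ad H$-invariant, and is skew in $u,v$ and in $x,y$.

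\begin{theorem}\label{new}
Suppose that $H$ is transitive on the unit sphere of $\mp$, and that for some constant $C$,
\begin{equation}\label{rho}
|\rho(u,v,x,y)|\leq C\,|u\wedge v|\,|[x,y]^\mh|.
\end{equation}
Then for each $t>0$, the metric $P=I+t\pi_\mh+\epsilon\pi_\mp$ is nonnegatively curved for all sufficiently small $\epsilon\geq0$.
\end{theorem}

Controlling wedge products by brackets is an idea familiar from the work of Schwachh\"ofer and Tapp~\cite{ST} and Kerr and Kollross~\cite{KK}, who enlarge the fibers of homogeneous fibrations $G/H\to G/K$. Here the conclusion concerns $G$ itself, and no intermediate subgroup $K$ is required.

\begin{proof}
For orthonormal $u,v\in\mp$, transitivity provides $W\in\mh$ with $[W,u]=v$, so $\lb[u,v],W\rb=1$. By compactness,
\begin{equation}\label{fat}
|u\wedge v|\leq C_1|[u,v]^\mh|\quad\text{for all }u,v\in\mp.
\end{equation}
Write $X=X^\mh+u+x$ and $Y=Y^\mh+v+y$, and set
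$$N^2=|z|^2+|[X^\mh,Y^\mh]|^2+|[u,v]^\mh|^2.$$
Form $A_1,A_2,A,B,D$ using the map $\pi=\pi_\mp$. Then $B=[u,v]$, $A^\mh=2[u,v]^\mh$, $\pi A=B-D$, and
$$D'=B',\qquad A_1'=B'+[x,v]',\qquad A_2'=B'+[u,y]'.$$
Equations~\ref{delta} and~\ref{jac2} give
\begin{align*}
\delta_\pi&=-\lb\pi A,D\rb-\lb A_1'+A_2',B'\rb-\lb z,B\rb+\lb A_1',A_2'\rb+\lb[u,x]',[v,y]'\rb\\
&=|D|^2-\lb B,D\rb-|B'|^2-\lb z,B\rb+\rho(u,v,x,y).
\end{align*}
Since $[x,y]^\mh=z^\mh-[X^\mh,Y^\mh]-[u,v]^\mh$, Inequalities~\ref{rho} and~\ref{fat} imply that $\delta_\pi\geq\frac12|D|^2-C_2N^2$. Therefore
\begin{equation}\label{loss}
F_{\epsilon\pi}(Z)\geq\epsilon^3\delta_\pi-\tfrac32\epsilon^2|Z||D|\geq-C_2\epsilon^3N^2-\tfrac98\epsilon|Z|^2.
\end{equation}
The two parts of Lemma~\ref{add} yield
\begin{align*}
F_P(Z-2z)=F_{\epsilon\pi}(Z)&+\tfrac34\int_0^1|Z-2sz|^2\,ds\\
&+\tfrac{3t}4\int_0^1\big|Z^\mh+2\epsilon[u,v]^\mh+2st[X^\mh,Y^\mh]\big|^2\,ds.
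\end{align*}
The integrals add up to a positive definite quadratic form in the four vectors $Z$, $z$, $\epsilon[u,v]^\mh$ and $[X^\mh,Y^\mh]$, with coefficients independent of $\epsilon$. For $\epsilon\leq1$ it is at least $c(|Z|^2+\epsilon^2N^2)$, where $c>0$ depends only on $t$. By Inequality~\ref{loss}, $F_P\geq0$ for all $X,Y$ once $\epsilon$ is small. Now apply Lemma~\ref{curv}.
\end{proof}

\begin{example}\label{three}
Consider the following three gradings of root systems, of which we list the roots of nonnegative degree.
$$\begin{array}{l|l|l|l|l}
\mg&\mh&\text{degree }0&\text{degree }1&\text{degree}\geq2\\ \hline
\mathfrak{so}(2n+1),\ n\geq2&\mathfrak u(n)&e_i-e_j&e_i&e_i+e_j\\
\mathfrak{sp}(n),\ n\geq3&\mathfrak u(1)\oplus\mathfrak{sp}(n-1)&\text{roots}\perp e_1&e_1\pm e_j&2e_1\\
\mg_2&\mathfrak u(2)&\pm b&a,\ a+b&2a+b,\ 3a+b,\ 3a+2b
\end{array}$$
Here $a$ and $b$ are the short and long simple roots of $\mg_2$. The subalgebra $\mh$ is spanned by $\mt$ and the root planes of degree $0$. Let $\mp$ and $\mq$ be spanned by the root planes of degree $1$ and of degree $\geq2$, respectively. Then $\mp$ is the standard representation $\C^n$, $\mathbb H^{n-1}$ or $\C^2$, so $H$ is transitive on its unit sphere.

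We check Inequality~\ref{rho}. In the first two cases $[\mp,\mq]\subset\mp$, so $\rho=0$. For $\mg_2$, split $\mq=\mq_2\oplus\mq_3$ by degree. The group $SU(2)\subset H$ acts trivially on $\mq_2$, and by its standard representation on $\mp$ and $\mq_3$. Invariance under $-1\in SU(2)$ shows that
$$\rho(u,v,x,y)=\rho(u,v,x_2,y_2)+\rho(u,v,x_3,y_3).$$
Further, $[x,y]^\mh=[x_2,y_2]+[x_3,y_3]^\mh$. The first term is central in $\mh$, and its norm is a fixed positive multiple of $|x_2\wedge y_2|$. The $\mathfrak{su}(2)$-component of the second bounds $|x_3\wedge y_3|$, as in Inequality~\ref{fat}. So a multiple of $|[x,y]^\mh|$ bounds first $|x_3\wedge y_3|$ and then $|x_2\wedge y_2|$, as required.
\end{example}

\begin{example}\label{spin8}
Let $H=G_2\subset Spin(8)$. Then $\mh^\perp$ is the sum of two copies of the representation $\R^7$, and its irreducible subspaces form a circle. Let $\mp$ be any one of them and let $\mq$ be its complement. Since $G_2$ is transitive on $S^6$, Inequality~\ref{fat} holds on $\mq$ as well as on $\mp$. This implies Inequality~\ref{rho}.
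\end{example}

\begin{theorem}\label{notCheeger}
The groups $G_2$ and $Spin(8)$ admit left-invariant metrics with nonnegative curvature which are not confined. These can be chosen arbitrarily close to a bi-invariant metric.
\end{theorem}
\begin{proof}
Take $P$ from Theorem~\ref{new} with $t$ and $\epsilon$ small and positive. For every $c$, the image of $P-cI$ contains $\mp$ or $\mq$. It therefore suffices to show that each of these generates $\mg$. Their sum does, because it generates an ideal.

For $G_2$, the subalgebra generated by $\mp$ or by $\mq$ is $\Ad T$-invariant, so its roots form a closed set. The roots of degree $\geq2$ are iterated sums of roots of degree $1$, and those of degree $1$ are differences of roots of degrees $3$ and $2$. So each of $\mp$ and $\mq$ generates the other.

For $Spin(8)$, the condition that $\mh\oplus\mp$ be a subalgebra is algebraic on the circle of Example~\ref{spin8}. It fails for $\mp=\mathfrak{so}(7)^\perp$, so it holds at only finitely many points. Choose $\mp$ so that neither $\mh\oplus\mp$ nor $\mh\oplus\mq$ is a subalgebra. The subalgebra generated by $\mp$ is $\Ad H$-invariant, so by Inequality~\ref{fat} it contains $\mh$. It is larger than $\mh\oplus\mp$, and hence equals $\mg$. The same applies to $\mq$.
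\end{proof}

\vspace{.1in}
\textbf{\emph{(3) EXCEPTIONAL ENLARGEMENTS}}. Let $P$ be a chain metric. By a \underline{block} of $P$ we mean a simple ideal of one of the $\mk_s$. Any two blocks are nested or commute.

\begin{definition}
A block $\ml$ is \underline{exceptional} if it has a grading from Example~\ref{three} whose roots of degree $0$ are exactly the roots of $\ml$ at which $\lambda$ exceeds its minimum over $\ml$. In this case we write $\ml=\mh\oplus\mp\oplus\mq$ as in that example, and call $\mq$ an \underline{exceptional subspace} of $P$.
\end{definition}

\begin{theorem}\label{converse}
If $\mq_1,\dots,\mq_m$ are the exceptional subspaces of a chain metric $P$, then $P-\sum\epsilon_j\pi_{\mq_j}$ is nonnegatively curved for all sufficiently small $\epsilon_j\geq0$.
\end{theorem}
\begin{proof}
Equation~\ref{chain} has the form $P=\sum t_\ml\pi_\ml+Q$, with a positive coefficient for each block. For an exceptional block $\ml_j$, the subalgebra $\mh_j$ is the sum of the block $[\mh_j,\mh_j]$ and a line in $\mt$. Fix a small $\tau>0$, and set
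$$P_j=\tau\pi_{\ml_j}+\tau\pi_{\mh_j}+\epsilon_j\pi_{\mp_j}.$$
By Theorem~\ref{new}, $P_j$ is a nonnegatively curved metric on $\ml_j$ when $\epsilon_j/\tau$ is small. Since $-\pi_{\mq_j}=\pi_{\mp_j}+\pi_{\mh_j}-\pi_{\ml_j}$, we have
$$P-\sum\epsilon_j\pi_{\mq_j}=\sum\hat t_\ml\pi_\ml+\sum P_j+\hat Q,$$
where $\hat t_\ml$ and $\hat Q$ are close to $t_\ml$ and $Q$, and so are still positive.

Begin with the bi-invariant metric formed by the terms $\hat t_\ml\pi_\ml$ for the simple ideals of $\mg$, together with a small multiple of the projection onto the center, taken from $\hat Q$. Go through the blocks in order of decreasing dimension. For each one, add $\hat t_\ml\pi_\ml$ if it has not been used, and then add $P_j$ if $\ml=\ml_j$. Add the rest of $\hat Q$ last. Every block properly contained in $\ml_j$ lies in $\mh_j$. So at each step, the adjoint action of the relevant subalgebra commutes with all earlier terms, and Cheeger's method applies.
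\end{proof}

\section{Rigidity}
We now show that the previous section contains every $T$-invariant family.

\begin{theorem}\label{Th1}
Let $G$ be a compact connected Lie group, and let $P$ be a $T$-invariant metric with nonnegative curvature. Then there is a chain metric $\tilde P$, with exceptional subspaces $\mq_1,\dots,\mq_m$, and there are numbers $\epsilon_j\geq0$ such that
$$P=\tilde P-\sum\epsilon_j\pi_{\mq_j}\quad\text{on }\mt^\perp.$$
\end{theorem}

Recall that $\mg$ is \underline{simply laced} if its simple ideals have types $A$, $D$ or $E$. In this case no block is exceptional, and we obtain:

\begin{cor}
If $\mg$ is simply laced, then every nonnegatively curved $T$-invariant metric $P$ becomes a chain metric after one Cheeger deformation along $T$. If a closed subgroup of $G\times T$ acts freely on $G$, then this chain metric induces positive curvature at every point of the quotient at which $P$ does.
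\end{cor}

Indeed, one adds a large multiple of $\pi_\mt$ to $P$. This induces a Cheeger deformation of the quotient, and such a deformation preserves positive curvature at a point~\cite{C}.

Our second theorem assumes no symmetry.

\begin{theorem}\label{Th2}
Let $P$ be a nonnegatively curved left-invariant metric with $P\mt=\mt$. Let $c$ be the largest eigenvalue of $P$ on $\mt^\perp$. Suppose that $S=P|_\mt-cI$ is positive definite, and that no root is an eigenvector of $S$. If $\mg$ is not simply laced, suppose also that the largest eigenvalue of $S$ is less than three times the smallest. Then $P$ is $T$-invariant.
\end{theorem}

\begin{cor}\label{open}
Let $G$ be nonabelian of rank at least two, and let $P$ be $T$-invariant and nonnegatively curved. Then some Cheeger deformation of $P$ along $T$ has a neighborhood, in the space of all left-invariant metrics, in which every nonnegatively curved metric is conjugate to one described by Theorem~\ref{Th1}.
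\end{cor}

We prove Theorem~\ref{Th1} first. Until that proof is complete, $P$ is $T$-invariant and nonnegatively curved. By Lemma~\ref{add}(2) with $\mh=\mt$, the vector $A^\mt$ does not depend on $P|_\mt$, and
\begin{equation}\label{free}
\text{if }A^\mt=0,\text{ then }\delta_P\text{ does not depend on }P|_\mt.
\end{equation}
This freedom lets us create eigenvectors for Lemma~\ref{eigen}.

\begin{lem}\label{string}
Let $\alpha$, $\beta$ and $\alpha+\beta$ be roots. If $\lambda_{\alpha+\beta}<\lambda_\alpha$ and $\lambda_{\alpha+\beta}\neq\lambda_\beta$, then $\beta-\alpha$ is a root and $\lambda_{\beta-\alpha}>\lambda_\alpha$.
\end{lem}
\begin{proof}
Choose $H\in\mt$ with $\alpha(H)=1$ and $\beta(H)=0$, and choose non-zero vectors $W\in\mm_\alpha$ and $Y_0\in\mm_\beta$. The vectors
$$X=\Ad(\exp\epsilon W)H,\qquad Y=\Ad(\exp\epsilon W)Y_0$$
commute. The first lies in $\mt\oplus\mm_\alpha$, and the second in $\bigoplus_j\mm_{\beta+j\alpha}$. The latter space also contains $A$, so $A^\mt=0$. By~(\ref{free}), we may compute $\delta_P$ as though $P=\lambda_\alpha I$ on $\mt$. Then $PX=\lambda_\alpha X$, and Lemma~\ref{eigen} applies.

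Write $[W,Y_0]=Y_++Y_-$ with $Y_\pm\in\mm_{\beta\pm\alpha}$. Here $Y_\pm\neq0$ exactly when $\beta\pm\alpha$ is a root, and otherwise we omit the corresponding term. We have
$$[X,PY]=[X,(P-\lambda_\beta I)Y]=\epsilon\sum_\pm(\lambda_{\beta\pm\alpha}-\lambda_\beta)[H,Y_\pm]+O(\epsilon^2).$$
Since $\delta_P\geq0$, letting $\epsilon\to0$ gives
$$\sum_\pm|Y_\pm|^2(\lambda_{\beta\pm\alpha}-\lambda_\beta)^2(\lambda_{\beta\pm\alpha}-\lambda_\alpha)\geq0.$$
By hypothesis the first summand is negative, so the second is positive.
\end{proof}

One configuration of rank three requires a separate test.

\begin{lem}\label{C3}
Suppose that $\lambda$ takes a single value $s$ on the short roots of a closed subsystem of type $C_3$. Then $\lambda\geq s$ on its long roots.
\end{lem}
\begin{proof}
Identify the corresponding subalgebra with $\mathfrak{sp}(3)$, so that its intersection with $\mt$ consists of the diagonal matrices with entries in $\R\ii$. Let $\pi_k$ be the projection onto the $k^{\text{th}}$ diagonal $\mathfrak{sp}(1)$. On the $P$-invariant subalgebra $\mt+\mathfrak{sp}(3)$,
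$$P=sI+\sum a_k\pi_k+Q,$$
where $a_k=\lambda_{2e_k}-s$ and $Q$ has image in $\mt$. The column vectors $v=(1,1,1)$ and $w=(-1-\jj,1,\jj)$ satisfy $v^*w=0$. So $X=v\ii v^*$ and $Y=w\ii w^*$ commute. Their diagonals are $(\ii,\ii,\ii)$ and $(-2\kk,\ii,-\ii)$, whose bracket is $\nu=(4\jj,0,0)$, which is orthogonal to $\mt$. Lemma~\ref{add} now gives $A^\mt=0$ and $\delta_P=a_1^3|\nu|^2$. Thus $a_1\geq0$, and likewise $a_2,a_3\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th1}]
Let $R_s=\{\alpha\mid\lambda_\alpha\geq s\}$, and let $\overline R_s$ be the smallest closed set containing $R_s$. Define $\tilde\lambda_\alpha=\max\{s\mid\alpha\in\overline R_s\}$. Then $\tilde\lambda\geq\lambda$, and $\tilde\lambda$ is the function of a chain metric $\tilde P$. It remains to examine the roots at which $\tilde\lambda>\lambda$. This can be done in each simple ideal separately, so we assume that $R$ is irreducible.

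Call a pair of roots $(\alpha,\beta)$ a \underline{defect} if $\alpha+\beta$ is a root and $\lambda_{\alpha+\beta}<\min(\lambda_\alpha,\lambda_\beta)$. If there are no defects, then $\tilde\lambda=\lambda$. By Lemma~\ref{string}, a defect forces $\alpha-\beta$ to be a root as well. Hence two long roots never form a defect, and the simply laced case is finished.

\vspace{.05in}
\emph{Type $G_2$.} Let $a_1,a_2,a_3$ be short roots with sum zero. For $\{i,j,k\}=\{1,2,3\}$, put $x_i=\lambda_{a_i}$ and $y_k=\lambda_{a_i-a_j}$. Since $a_i-2a_j$ is not a root, Lemma~\ref{string} with $(\alpha,\beta)=(a_j,a_i-a_j)$ shows that
\begin{equation}\label{g2}
x_i<x_j\quad\Longrightarrow\quad y_k=x_i.
\end{equation}
Assume that $x_1\geq x_2\geq x_3$.

If $x_1=x_2=x_3$, then Lemma~\ref{string} with $(a_i,-a_j)$ gives $y_k\geq x_1$. A defect would then consist of two long roots, so there is none.

If $x_1>x_2=x_3$, then $y_2=y_3=x_3$ by~(\ref{g2}). Also $y_1\geq x_3$, since long roots form no defect. Only $\pm a_1$ and $\pm(a_2-a_3)$ can have a value above the minimum, and no sum of two of these is a root. Again there is no defect.

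If $x_2>x_3$, then Lemma~\ref{string} with $(a_1,a_2)$ gives $y_3>x_1$. By~(\ref{g2}),
$$y_3>x_1=x_2>x_3=y_1=y_2.$$
For the grading in which $a_1$ and $a_2$ have degree $1$, these are the values of $\lambda$ in degrees $0$, $1$ and $\geq2$. The function $\tilde\lambda$ is obtained by raising the last value to $x_1$. So the theorem holds in this case too.

\vspace{.05in}
\emph{Types $B$, $C$ and $F$.} Here $\alpha+\beta$ and $\alpha-\beta$ can both be roots only if $\alpha$ and $\beta$ are short and orthogonal. So every defect is of this kind. It moreover satisfies
\begin{equation}\label{defect}
\lambda_{\alpha+\beta}<\lambda_\alpha=\lambda_\beta<\lambda_{\alpha-\beta}.
\end{equation}
The last inequality comes from Lemma~\ref{string}. For the equality, if $\lambda_\beta<\lambda_\alpha$, then the same lemma applied to $(-\alpha,\alpha+\beta)$ would make $2\alpha+\beta$ a root.

We claim that every short root of $\overline R_s$ lies in $R_s$. Let $\Gamma$ be the group generated by the reflections in the elements of $R_s$. Reflecting a short root $\beta\in R_s$ in a root $\alpha\in R_s$ gives either $\pm\beta$, or $\beta\pm\alpha$ with $\lb\alpha,\beta\rb\neq0$. The result lies in $R_s$, because defects are orthogonal pairs. So all short roots of the root system $\Gamma R_s$ lie in $R_s$, and it suffices to show that $\Gamma R_s$ is closed. Suppose that the sum of two of its elements $\alpha,\beta$ is a root. If $\lb\alpha,\beta\rb<0$, this sum is the reflection of one in the other. Otherwise $\alpha$ and $\beta$ are short and orthogonal, and so belong to $R_s$. By~(\ref{defect}), one of $\alpha\pm\beta$ lies in $R_s$, and the reflection in $\beta$ exchanges them. This proves the claim.

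Now let $\gamma$ be a root with $s:=\tilde\lambda_\gamma>\lambda_\gamma$. By the claim, $\gamma$ is long. Let $\Delta$ be the irreducible component of $\overline R_s$ containing $\gamma$. It is the smallest closed set containing $\Delta\cap R_s$. Let $L$ be the set of long roots in $\Delta\cap R_s$. Then $L$ is closed and misses $\gamma$, so $\Delta$ also contains short roots. Whenever a long root of $\Delta\setminus L$ is the sum of two short roots of $\Delta$, these form a defect. If their sum is $\gamma$, then their common value of $\lambda$ is exactly $s$, by the definition of $\tilde\lambda_\gamma$. There are three cases.

\emph{Case 1: $\Delta$ has type $B_n$, $n\geq2$.} By~(\ref{defect}), $L$ contains one of $e_i\pm e_j$ for each $i\neq j$. After changing signs of the $e_j$, it contains every $e_1-e_j$, and hence every $e_i-e_j$. If it contained one root $e_i+e_j$, it would contain all long roots of $\Delta$. Therefore $L=\{e_i-e_j\}$, and each pair $(e_i,e_j)$ is a defect. It follows that $\lambda_{e_i}=s$ and $\lambda_{e_i-e_j}>s$. Since long roots form no defect, for distinct $i,j,k$ we have
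$$\lambda_{e_i+e_k}\geq\min(\lambda_{e_i+e_j},\lambda_{e_k-e_j})=\lambda_{e_i+e_j}.$$
So all of the numbers $\lambda_{e_i+e_j}$ are equal.

\emph{Case 2: $\Delta$ has type $C_n$, $n\geq3$.} We may take $\gamma=2e_1$. Each pair $(e_1+e_j,e_1-e_j)$ is a defect, so $\lambda_{e_1\pm e_j}=s$ and $\lambda_{2e_j}>s$ for $j\geq2$. Let $2\leq i<j$. By Lemma~\ref{C3}, the two numbers $\lambda_{e_i\pm e_j}\geq s$ are not both equal to $s$. The roots $e_i\pm e_j$ differ by the long root $2e_j$, which belongs to no defect. So both numbers exceed $s$.

\emph{Case 3: $\Delta$ has type $F_4$.} The first part of Case 1, applied to $B_4\subset F_4$, gives $L=\{e_i-e_j\}$ after changing signs. The short roots $\frac12(e_1+e_2)\pm\frac12(e_3+e_4)$ then have both their sum and their difference outside $L$. This contradicts~(\ref{defect}), so the case does not occur.

In Cases 1 and 2, use the grading of Example~\ref{three}. We have shown that $\lambda>s$ in degree $0$, that $\lambda=s$ in degree $1$, and that $\lambda$ is a constant less than $s$ in degree $2$. For $s'>s$, the set $\overline R_{s'}\cap\Delta$ is generated by $R_{s'}\cap\Delta$, so it lies in degree $0$. Thus $\tilde\lambda>s$ in degree $0$, and $\tilde\lambda=s$ on the rest of $\Delta$. In other words, $\Delta$ is the root system of an exceptional block of $\tilde P$. Its exceptional subspace contains $\mm_\gamma$, and on that subspace $\tilde P-P$ is a positive multiple of the identity. Since $\gamma$ was arbitrary, the proof is complete.
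\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th2}]
Let $\gamma$ be a root, $X\in\ker\gamma$ and $Y\in\mm_\gamma$. Then $U=PX$ lies in $\mt$, and Equation~\ref{delta} becomes
\begin{equation}\label{wall}
\delta_P=\lb A_1,PA_1\rb+\lb A,PA_2-B\rb.
\end{equation}
Choose unit root vectors $E_\alpha\in\mg\otimes\C$ with $[H,E_\alpha]=i\alpha(H)E_\alpha$, and write $PE_\gamma=\sum_\alpha P_{\alpha\gamma}E_\alpha$. Adding Equation~\ref{wall} for the real and imaginary parts of $E_\gamma$ amounts to evaluating it at $Y=E_\gamma$, using the real part of the Hermitian product. With $\mu=\alpha-\gamma$, this choice gives
$$A_1=i\sum_\alpha\mu(X)P_{\alpha\gamma}E_\alpha,\quad A_2=i\gamma(U)E_\gamma,\quad PA_2-B=-i\sum_\alpha\mu(U)P_{\alpha\gamma}E_\alpha.$$
Since $\delta_P\geq0$ and $\lb A_1,PA_1\rb\leq c|A_1|^2$, we learn that
$$\sum_\alpha|P_{\alpha\gamma}|^2\mu(X)\mu(SX)\leq0.$$
Let $\Pi_\gamma$ be the projection of $\mt$ onto $\ker\gamma$. Sum over an orthonormal basis of $\ker\gamma$, and then over $\gamma$. Because $|P_{\alpha\gamma}|=|P_{\gamma\alpha}|$, the result is
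\begin{equation}\label{trace}
\sum_{\alpha,\gamma}|P_{\alpha\gamma}|^2\lb(\Pi_\alpha+\Pi_\gamma)\mu,S\mu\rb\leq0.
\end{equation}

The terms with $\alpha=\pm\gamma$ vanish. We claim that in all other terms the inner product is positive. Let $\theta$ be the angle between $\alpha$ and $\gamma$. If these roots are orthogonal or have equal length, then $(\Pi_\alpha+\Pi_\gamma)\mu=(1+\cos\theta)\mu$. This covers the simply laced case. In general, a positive definite map with extreme eigenvalues $m\leq M$ turns vectors by at most $\arcsin\frac{M-m}{M+m}$. On the span of $\alpha$ and $\gamma$, the map $\Pi_\alpha+\Pi_\gamma$ has eigenvalues $1\pm\cos\theta$, with $|\cos\theta|\leq\sqrt3/2$. So it turns $\mu$ by at most $60^\circ$, while $S$ turns $\mu$ by less than $30^\circ$. This proves the claim.

By Inequality~\ref{trace}, $P$ preserves every $\mm_\gamma$. For $X\in\ker\gamma$ and $Y\in\mm_\gamma$, we now have $A_1=0$, and Equation~\ref{wall} reads
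$$\delta_P=\gamma(PX)^2\big(\lb JY,PJY\rb-\lb Y,PY\rb\big).$$
Since $\gamma$ is not an eigenvector of $S$, we can choose $X$ with $\gamma(PX)\neq0$. Replacing $Y$ by $JY$ reverses the sign of the second factor, which must therefore vanish for all $Y$. So $P$ is a scalar on $\mm_\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{open}]
Choose a self-adjoint map $S_0$ of $\mt$ near the identity, such that no root is an eigenvector, and such that the largest eigenvalue is simple with a regular eigenvector. For large $r$, a Cheeger deformation along $T$ changes $P|_\mt$ to $rS_0$. The resulting metric $P_1$ satisfies the hypotheses of Theorem~\ref{Th2}.

Let $P_2$ be a nonnegatively curved metric near $P_1$. Its largest eigenvalue is simple, with a regular eigenvector $X$ whose centralizer $\mt_2$ is near $\mt$. For $Y\in\mt_2$, Lemmas~\ref{curv} and~\ref{eigen} show that $[X,P_2Y]$ is a multiple of $X$. It is also orthogonal to $X$, so it is zero. Thus $P_2\mt_2=\mt_2$. After conjugating by an element near the identity, we may assume that $\mt_2=\mt$. The remaining hypotheses of Theorem~\ref{Th2} are open conditions, so $P_2$ is $T$-invariant, and Theorem~\ref{Th1} applies.
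\end{proof}

\end{document}
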